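\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\db}{d_{\rm B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ech}{E^{\rm chan}(0)}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\epsilon}{\varepsilon}

\title{Relayed Mean Estimation with Clipped Scores: \\ A Short Achievability Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We revisit the problem of estimating a mean from samples that reach the estimator only through a causal relay and a discrete memoryless channel.  For Bernoulli and sub-Gaussian sources, Ling, Yang, and Scarlett proved that the smaller of the direct-observation exponent and the zero-rate channel exponent is achievable.  We give a short proof that covers both cases.  The estimator decodes each block by maximum likelihood, clips the block's score at its decoding margin, and finds where the total score changes sign.  The analysis consists of a pointwise inequality and a Chernoff bound.  The same argument gives a near-linear time decoder and extends to sources with finite variance.
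\end{abstract}

\section{Introduction}

This paper concerns the relayed mean estimation problem of Ling, Yang, and Scarlett \cite{lys}.  An unknown distribution $P_X$ from a known class $\calP_X$ has mean $\theta^* \in [0,1]$, and two agents cooperate to estimate this mean:
\begin{itemize}
    \item A \emph{teacher} sees i.i.d.~samples $X_1,\dotsc,X_n$ from $P_X$, one per time step.
    \item At time $i$, the teacher chooses an input $W_i$ to a discrete memoryless channel (DMC) $P_{Z|W}$ with finite alphabets.  The choice must be a function of $X_1,\dotsc,X_{i-1}$.
    \item A \emph{student} sees only the channel outputs $Z_1,\dotsc,Z_n$, and reports an estimate $\hat{\theta}_n$.
\end{itemize}
For a fixed accuracy $\epsilon \in \big(0,\frac12\big)$, we call an exponent $E$ \emph{achievable} if there is a protocol with
\begin{equation}
    \liminf_{n \to \infty} \inf_{P_X \in \calP_X} -\frac1n \log \p\big(|\hat{\theta}_n - \theta^*| > \epsilon\big) \ge E. \label{eq:ach}
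\end{equation}
This implies achievability in the sense of \cite{lys}, where uniformity over $\calP_X$ is not required.

The main result of \cite{lys} is that $\min\{E^{\rm src}_{\epsilon}, \Ech\}$ is achievable for Bernoulli and sub-Gaussian sources.  Here $E^{\rm src}_{\epsilon}$ is the best exponent for an estimator that sees the samples themselves, and $\Ech$ is the zero-rate error exponent of the channel.  The converse in \cite{lys} shows that this is optimal when the first term is the smaller one.  Our purpose is to give a simpler proof of the achievability result.

\subsection{Related work} \label{sec:related}

{\bf Teaching and relaying.} The model descends from the problem of relaying one bit over two noisy channels \cite{onebit,jog}, whose optimal exponent for binary symmetric channels was found in \cite{teachlearn} using a block-structured protocol.  Larger message sets were treated in \cite{multibit}.  For mean estimation, the only earlier proof that we know of is the one in \cite{lys}.  We keep its block structure, its type of codebook, and its teacher for Bernoulli sources, and we replace the student and the analysis.

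{\bf $M$-estimation.} Clipped likelihood ratios go back to Huber \cite{huber65}, as does the idea of estimating a parameter to within $\epsilon$ by finding the point $t$ at which a test of $t+\epsilon$ against $t-\epsilon$ changes its decision \cite{huber68}.  Catoni \cite{catoni} analyzed estimators of this kind through exponential moments.  Van Parys and Zwart \cite{vpz} recently showed that they attain the optimal direct-observation exponent over symmetric moment classes.  The Chernoff step in our Lemma \ref{lem:main} is this standard argument; see \cite[Thm.~1]{vpz} for a version without a channel.

{\bf Decoding with reliability information.} Forney \cite{forney66} let an inner decoder pass both a decision and its reliability to an outer decoder, and the ratio of the two largest likelihoods is a classical measure of reliability \cite{forney68}.  The step that we add is to use half the logarithm of this ratio as the clipping level in Huber's estimator (Lemma \ref{lem:clip}).

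\subsection{Discussion of protocols} \label{sec:protocols}

In both of the protocols below, the teacher summarizes each block of $k$ samples by a message, and sends it while collecting the next block.  On a typical noisy channel, a message is misdecoded with probability $e^{-\Theta(k)}$.  The difficulty is that at the scale $e^{-\Theta(n)}$ of interest, a constant fraction of the messages may therefore be wrong.

\subsubsection{Pairwise testing} The student in \cite{lys} builds a surrogate likelihood by summing over all messages, compares all well-separated pairs of parameters on a fine grid, and outputs the midpoint of those that win every comparison.  The proof bounds a ratio of surrogate likelihoods by a double sum over messages, controls the effect of moving $\theta^*$ to the grid, and takes a union bound over the grid.  These steps are carried out once for each source class.  In addition, the Bernoulli case uses a calculus lemma, and the sub-Gaussian case uses randomized rounding of the samples together with a bound for sums of dependent sub-Gaussian variables.

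\subsubsection{Our approach} Our student decodes each message, but limits its influence according to how clearly it beat the runner-up.  A two-case inequality shows that the channel then only adds a small term to each exponential moment, whatever the source.  The two resulting terms correspond to the diagonal and off-diagonal parts of the double sum in \cite{lys}.  Since the total score is monotone in the parameter, only the two points $\theta^* \pm \epsilon$ need to be examined.  There is no surrogate likelihood, no grid of candidate estimates, and no randomized rounding, and each source class requires a single moment calculation.

\subsection{Summary of our results}

The paper establishes the following:
\begin{itemize}
    \item Section \ref{sec:bernoulli} proves the Bernoulli theorem \cite[Thm.~14]{lys}, by way of a non-asymptotic bound that holds for any source and any DMC.
    \item Section \ref{sec:subg} deduces the sub-Gaussian theorem \cite[Thm.~20]{lys} from the same bound.
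    \item Section \ref{sec:ext}, which is not needed for these proofs, treats sources with finite variance and shows that the student can run in time $O(n\log n)$.  The existence of an $n^{1+o(1)}$-time decoder was left open in \cite{lys}.
\end{itemize}
We use no result from \cite{lys}.  Apart from textbook inequalities, the proofs rely only on the classical formula for $\Ech$.

\section{Preliminaries} \label{sec:prelim}

All logarithms are natural, $0 \cdot \infty = 0$, and $D(a\|b) = a\log\frac ab + (1-a)\log\frac{1-a}{1-b}$.  In a formula containing $\pm$ more than once, the same sign is to be taken throughout.

\subsection{Bhattacharyya distance and zero-rate codes}

For two channel inputs, or two input strings of equal length, define
\begin{equation}
    \rho(w,w') = \sum_{z} \sqrt{\p(z|w)\,\p(z|w')}, \qquad \db(w,w') = -\log\rho(w,w') \in [0,\infty].
\end{equation}
For strings the sum factorizes, so $\db$ is additive over coordinates.

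\begin{lemma} \label{lem:sgb}
    {\em (\cite[Thm.~4]{sgb})} The zero-rate error exponent of a DMC is $\Ech = \max_{P_W} \EE[\db(W,W')] \in [0,\infty]$, where $W$ and $W'$ are independent with law $P_W$.
\end{lemma}

For the binary symmetric channel (BSC) with crossover probability $p$, we have $\db(0,1) = -\frac12\log(4p(1-p)) = D\big(\frac12\big\|p\big)$, and so $\Ech = \frac12 D\big(\frac12\big\|p\big)$.

Among all codebooks with $M_k \ge 2$ codewords of length $k$, we always use one that minimizes the largest value of $\rho$ between the codewords of two distinct messages.  We write $\rho_k$ for this value.  The following random coding bound is standard, and also underlies \cite{lys}.

\begin{lemma} \label{lem:code}
    If $\log M_k = o(k)$ and $E < \Ech$, then $\rho_k \le e^{-kE}$ for all large $k$.
\end{lemma}
\begin{proof}
    By Lemma \ref{lem:sgb}, there are $P_W$ and $B \in (0,\infty)$ such that $\mu = \EE[\min\{\db(W,W'),B\}]$ exceeds $E$.  Draw all code symbols independently from $P_W$.  By additivity and Hoeffding's inequality, two given codewords are at distance less than $kE$ with probability at most $e^{-2k(\mu-E)^2/B^2}$.  For large $k$ this is below $M_k^{-2}$, so some codebook has no such pair.
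\end{proof}

\subsection{Clipping at the decoding margin}

Index the codewords $\vec{W}_a$ by a message set $\calA$ of size $M_k$.  Given a received block $\vec{Z}$, let $L_a = \p(\vec{Z}|\vec{W}_a)$.  We define the \emph{decoded message} and the \emph{decoding margin} by
\begin{equation}
    \hat{\alpha} = \arg\max_{a \in \calA} L_a, \qquad R = \frac12\log\frac{L_{\hat{\alpha}}}{\max_{b \ne \hat{\alpha}} L_b} \in [0,\infty], \label{eq:margin}
\end{equation}
with ties broken by a fixed rule.  Let $[x]_R = \max\{-R,\min\{x,R\}\}$, which is an odd and non-decreasing function of $x$.  The next lemma is the key step of the paper.

\begin{lemma} \label{lem:clip}
    For any function $u : \calA \to [-\infty,\infty]$ and any $a \in \calA$,
    \begin{equation}
        \EE\big[ e^{[u(\hat{\alpha})]_R} \,\big|\, \vec{W}_a \text{ sent} \big] \le e^{u(a)} + M_k\rho_k.
    \end{equation}
\end{lemma}
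\begin{proof}
    When $\vec{W}_a$ is sent, $L_a > 0$ almost surely, and $S = \sum_{b \ne a}\sqrt{L_b/L_a}$ has mean $\sum_{b \ne a}\rho(\vec{W}_a,\vec{W}_b) \le M_k\rho_k$.  It therefore suffices to show that $e^{[u(\hat{\alpha})]_R} \le e^{u(a)} + S$.  There are two cases:
    \begin{itemize}
        \item If $\hat{\alpha} = a$, then $[u(\hat{\alpha})]_R \le \max\{u(a),-R\}$, and $e^{-R} = \max_{b \ne a}\sqrt{L_b/L_a} \le S$.
        \item If $\hat{\alpha} \ne a$, then $[u(\hat{\alpha})]_R \le R$, and $e^{R} \le \sqrt{L_{\hat{\alpha}}/L_a} \le S$. \qedhere
    \end{itemize}
\end{proof}

\section{Bernoulli Sources} \label{sec:bernoulli}

We begin with the Bernoulli theorem of \cite{lys}, stated for a general channel.

\begin{theorem} \label{thm:bernoulli}
    {\em (Bernoulli Achievability)}
    Let $\calP_X = \{{\rm Ber}(\theta) : \theta \in [0,1]\}$.  For every DMC and every $\epsilon \in \big(0,\frac12\big)$, the exponent
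    \begin{equation}
        \min\Big\{ D\Big(\frac12 \,\Big\|\, \frac12+\epsilon\Big),\ \Ech \Big\}
    \end{equation}
    is achievable.  For a BSC with parameter $p \in \big(0,\frac12\big)$, the second term equals $\frac12 D\big(\frac12\big\|p\big)$.
\end{theorem}

\subsection{Description of the protocol} \label{sec:protocol}

\subsubsection{Block structure} Take any $k = k(n)$ with $k \to \infty$ and $k = o(n)$, and let $m = \lfloor n/k \rfloor - 1$.  For $j = 1,\dotsc,m$, the teacher maps $X_{(j-1)k+1},\dotsc,X_{jk}$ to a message $\alpha_j \in \calA$, using the same rule for each $j$, and sends $\vec{W}_{\alpha_j}$ at times $jk+1,\dotsc,(j+1)k$.  This schedule is causal.  The other channel uses are discarded.  We omit the index $j$ when discussing a single block.

\subsubsection{Teacher strategy} The message set is $\calA = \big\{0,\frac1k,\frac2k,\dotsc,1\big\}$, and $\alpha$ is the point of $\calA$ nearest to the block's sample mean $\bar{X}$, with ties rounded down.  For a Bernoulli source, $\alpha = \bar{X}$.

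\subsubsection{Student strategy} Let $I = [\epsilon,1-\epsilon]$.  The student uses a \emph{score} $\psi(a,t)$, defined for $a \in \calA$ and $t \in I$, that is non-increasing in $t$.  Infinite values are allowed, provided that $+\infty$ and $-\infty$ do not occur at the same $t$.  The student computes $(\hat{\alpha}_j,R_j)$ from the $j$-th received block by \eqref{eq:margin}, and outputs
\begin{equation}
    \hat{\theta}_n = \sup\{t \in I : \Psi(t) \ge 0\}, \qquad \text{where} \quad \Psi(t) = \sum_{j=1}^m \big[\psi(\hat{\alpha}_j,t)\big]_{R_j}. \label{eq:estimate}
\end{equation}
If the set is empty, then $\hat{\theta}_n = \epsilon$.

For Bernoulli sources, let $P_\theta(a) = \binom{k}{ka}\theta^{ka}(1-\theta)^{k-ka}$ be the law of $\alpha$ under ${\rm Ber}(\theta)$.  The score is half the log-likelihood ratio of $t+\epsilon$ against $t-\epsilon$:
\begin{equation}
    \psi(a,t) = \frac12\log\frac{P_{t+\epsilon}(a)}{P_{t-\epsilon}(a)} = \frac k2\bigg( a\log\frac{t+\epsilon}{t-\epsilon} + (1-a)\log\frac{1-t-\epsilon}{1-t+\epsilon} \bigg). \label{eq:bern_score}
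\end{equation}
Both logarithms on the right decrease in $t$.  The value $+\infty$ occurs only at $t = \epsilon$, and $-\infty$ only at $t = 1-\epsilon$, so this is a valid score.

\subsection{Proof of Theorem \ref{thm:bernoulli} (Bernoulli achievability)}

The following bound holds for any source with mean in $[0,1]$, any message set and teacher rule, and any score.

\begin{lemma} \label{lem:main}
    Suppose that, for each sign such that $\theta^* \pm \epsilon \in I$,
    \begin{equation}
        \EE\big[ e^{\pm\psi(\alpha,\,\theta^* \pm \epsilon)} \big] \le \beta_k. \label{eq:moment}
    \end{equation}
    Then the estimate \eqref{eq:estimate} satisfies
    \begin{equation}
        \p\big(|\hat{\theta}_n - \theta^*| > \epsilon\big) \le 2(\beta_k + M_k\rho_k)^m. \label{eq:main}
    \end{equation}
    In particular, if $\log M_k = o(k)$ and \eqref{eq:moment} holds on all of $\calP_X$ with a common $\beta_k = e^{-kE_1 + o(k)}$, then $\min\{E_1,\Ech\}$ is achievable.
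\end{lemma}
\begin{proof}
    The function $\Psi$ is non-increasing, and $\hat{\theta}_n \in I$.  Hence, if $\hat{\theta}_n > \theta^*+\epsilon$, then $\theta^*+\epsilon \in I$ and $\Psi(\theta^*+\epsilon) \ge 0$.  Likewise, if $\hat{\theta}_n < \theta^*-\epsilon$, then $\theta^*-\epsilon \in I$ and $\Psi(\theta^*-\epsilon) \le 0$.  The pairs $(\hat{\alpha}_j,R_j)$ are i.i.d., so for $t = \theta^* \pm \epsilon \in I$, Markov's inequality gives
    \begin{equation}
        \p\big(\pm\Psi(t) \ge 0\big) \le \EE\big[e^{\pm\Psi(t)}\big] = \Big(\EE\big[ e^{[\pm\psi(\hat{\alpha},t)]_R} \big]\Big)^m \le (\beta_k + M_k\rho_k)^m.
    \end{equation}
    The last step is Lemma \ref{lem:clip} with $u = \pm\psi(\cdot,t)$, averaged over the message sent.  Adding over the two signs proves \eqref{eq:main}.

    For the final claim, fix $E < \min\{E_1,\Ech\}$.  By Lemma \ref{lem:code}, $\beta_k + M_k\rho_k \le e^{-kE+o(k)}$.  Since $mk = n - o(n)$, the right side of \eqref{eq:main} is at most $e^{-nE+o(n)}$.  The protocol does not depend on $E$, so the claim follows.
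\end{proof}

It remains to check \eqref{eq:moment} for the score \eqref{eq:bern_score}.  For $t = \theta^* \pm \epsilon \in I$, the binomial theorem and the Cauchy--Schwarz inequality give
\begin{align}
    \EE\big[e^{\pm\psi(\alpha,t)}\big] = \sum_{a \in \calA}\sqrt{P_{t-\epsilon}(a)P_{t+\epsilon}(a)}
    &= \Big( \sqrt{(t-\epsilon)(t+\epsilon)} + \sqrt{(1-t-\epsilon)(1-t+\epsilon)} \Big)^k \label{eq:bern_exact} \\
    &\le \Big(\sqrt{(1-2\epsilon)(1+2\epsilon)}\Big)^k = e^{-kD(\frac12\|\frac12+\epsilon)}.
\end{align}
As $M_k = k+1$, Lemma \ref{lem:main} now proves Theorem \ref{thm:bernoulli}. \qed

\begin{remark}
    The right side of \eqref{eq:bern_exact} is the $k$-th power of the Bhattacharyya coefficient between ${\rm Ber}(\theta^*)$ and ${\rm Ber}(\theta^* \pm 2\epsilon)$.  Stopping there recovers the $\theta^*$-dependent exponent that is also obtained in \cite{lys}.
\end{remark}

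\section{Sub-Gaussian Sources} \label{sec:subg}

\subsection{Problem statement}

Fix $\sigma > 0$, and let $\calP_X$ consist of all distributions with mean $\theta^* \in [0,1]$ such that
\begin{equation}
    \EE\big[e^{s(X-\theta^*)}\big] \le e^{s^2\sigma^2/2} \quad \text{for all } s \in \RR. \label{eq:subg}
\end{equation}

\begin{theorem} \label{thm:subg}
    {\em (Sub-Gaussian Achievability)}
    For this class, every DMC, and every $\epsilon \in \big(0,\frac12\big)$, the exponent
    \begin{equation}
        \min\Big\{ \frac{\epsilon^2}{2\sigma^2},\ \Ech \Big\}
    \end{equation}
    is achievable.
\end{theorem}

\subsection{Description of the protocol}

We keep the teacher and the $k+1$ codewords of Section \ref{sec:protocol}; as in \cite{lys}, the teacher needs neither $\epsilon$ nor $\sigma$.  The student uses \eqref{eq:estimate} with the Gaussian counterpart of \eqref{eq:bern_score}, namely
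\begin{equation}
    \psi(a,t) = \lambda k(a-t), \qquad \lambda = \epsilon/\sigma^2.
\end{equation}

\subsection{Proof of Theorem \ref{thm:subg} (Sub-Gaussian achievability)}

The message $\alpha$ is obtained by projecting $\bar{X}$ onto $[0,1]$ and rounding to a nearest multiple of $\frac1k$.  The projection does not increase the distance to $\theta^*$, so $|\alpha - \theta^*| \le |\bar{X} - \theta^*| + \frac1k$.  Using $e^{|x|} \le e^x + e^{-x}$ and applying \eqref{eq:subg} to each of the $k$ samples, we obtain
\begin{equation}
    \EE\big[e^{\pm\psi(\alpha,\,\theta^* \pm \epsilon)}\big]
    \le e^{\lambda - \lambda k\epsilon}\, \EE\big[e^{\lambda k|\bar{X}-\theta^*|}\big]
    \le 2e^{\lambda - \lambda k\epsilon + k\lambda^2\sigma^2/2}
    = 2e^{\lambda}e^{-k\epsilon^2/(2\sigma^2)}.
\end{equation}
Lemma \ref{lem:main} now proves Theorem \ref{thm:subg}. \qed

\section{Extensions and Discussion} \label{sec:ext}

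\subsection{Heavy-tailed sources}

Sources with finite variance are handled in \cite{lys} by a median-of-means teacher, at the cost of a factor of $32$ in the variance.  With direct observations and variance at most $\sigma^2$, the optimal exponent is $\frac12\log(1+\epsilon^2/\sigma^2)$ \cite{vpz}.  Lemma \ref{lem:main} carries this value over to the relayed setting, with a teacher who now knows $\epsilon$ and $\sigma$.

\begin{theorem} \label{thm:heavy}
    {\em (Finite-Variance Achievability)}
    Let $\calP_X$ consist of all distributions with mean in $[0,1]$ and variance at most $\sigma^2$, where $\sigma > 0$.  For every DMC and every $\epsilon \in \big(0,\frac12\big)$, the exponent $\min\big\{\frac12\log(1+\epsilon^2/\sigma^2),\ \Ech\big\}$ is achievable.
\end{theorem}
\begin{proof}
    Let $v = \sqrt{\sigma^2+\epsilon^2}$, $E_1 = \log(v/\sigma)$, and $\lambda = \epsilon/(\sigma v)$.  We use the block statistic $g(t) = \sum_{i=1}^k \arsinh(\lambda(X_i - t))$, which is of the type considered by Catoni \cite{catoni}.  Since $e^{\pm\arsinh y} = \sqrt{1+y^2} \pm y$, independence and Jensen's inequality give
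    \begin{equation}
        \EE\big[e^{\pm g(\theta^* \pm \epsilon)}\big] \le \Big(\sqrt{1+\lambda^2v^2} - \lambda\epsilon\Big)^k = (\sigma/v)^k = e^{-kE_1}.
    \end{equation}
    The function $\tilde{g} = [g]_{kE_1}$ is non-increasing and $\lambda k$-Lipschitz, and satisfies $e^{\pm\tilde{g}} \le e^{\pm g} + e^{-kE_1}$.

    The teacher's message is the step function $\alpha(t) = \big\lfloor \tilde{g}\big(\lfloor t\sqrt{k}\rfloor/\sqrt{k}\big) \big\rfloor$ on $[0,1]$, which is non-increasing and within $\lambda\sqrt{k}+1$ of $\tilde{g}$.  At most $(2kE_1+2)^{\sqrt{k}+1} = e^{o(k)}$ functions can arise in this way, and we let $\calA$ be the set of them.  With the score $\psi(a,t) = a(t)$, condition \eqref{eq:moment} holds with $\beta_k = 2e^{\lambda\sqrt{k}+1}e^{-kE_1}$, and Lemma \ref{lem:main} applies.
\end{proof}

\subsection{Wider ranges and vector-valued sources}

If $\theta^* \in [-C,C]$ for a positive integer $C$, the proof of Theorem \ref{thm:subg} applies with $I = [-C+\epsilon,C-\epsilon]$ and with the $2Ck+1$ multiples of $\frac1k$ in $[-C,C]$ as messages.  We only need $\log C = o(k)$, so a suitable $k = o(n)$ accommodates any $C = e^{o(n)}$.

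For component-wise estimation in a fixed dimension $d$, the message is the $d$-tuple of scalar messages, so that $M_k = (k+1)^d$.  Applying Lemma \ref{lem:main} to each component, with a score that reads only that entry of the tuple, gives the exponents of Theorems \ref{thm:bernoulli} and \ref{thm:subg}.

\subsection{Computational complexity}

Consider the protocols of Sections \ref{sec:bernoulli} and \ref{sec:subg}, with the codebook stored in a table and with real operations counted at unit cost.  All pairs $(\hat{\alpha}_j,R_j)$ can be found in time $O(nk)$, since each of the $m$ blocks requires $k+1$ likelihoods of length $k$.  One evaluation of $\Psi$ then takes time $O(n/k)$, and bisection locates $\hat{\theta}_n$ to within $\frac1n$ using $O(\log n)$ evaluations.  To absorb this error we run the protocol with accuracy $\epsilon - \frac1n$, which changes the values of $\beta_k$ above by a factor of $1+o(1)$ and leaves the exponents unchanged.  Taking $k = \lceil\log n\rceil$ gives a total time of $O(n\log n)$.  The times reported in \cite{lys} are $O(n^2k)$ for Bernoulli sources and $O(n^3k^3)$ for sub-Gaussian sources.

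\section{Conclusion}

We have derived the achievability theorems of \cite{lys} from one observation: if a decoded score is clipped at the decoding margin, then the channel increases its exponential moment by at most $M_k\rho_k$.  The rest is the usual Chernoff analysis of a monotone $M$-estimator.

Two questions raised in \cite{lys} are not addressed by this argument:
\begin{enumerate}
    \item When $\Ech$ is the smaller term, a gap to the converse remains.
    \item For vector-valued sources under the $\ell_2$ error, a substitute would be needed for the monotonicity of $\Psi$.
\end{enumerate}

\end{document}
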